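\documentclass{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\CTx}{C^\mathrm{causal}_\mathrm{Tx}}
\newcommand{\CTxRx}{C^\mathrm{causal}_\mathrm{TxRx}}
\newcommand{\Cnc}{C^\mathrm{noncausal}_\mathrm{TxRx}}

\begin{document}
\allowdisplaybreaks

\title{Approximate Capacity of the Energy Harvesting Channel with a Finite
Battery: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the AWGN channel whose transmitter runs on i.i.d.\ energy arrivals
$E_t$ stored in a battery of size $\bar B$. Shaviv, Nguyen and \"Ozg\"ur proved
that its capacity is within $3.85$ bits of $\frac12\log(1+\mu)$, where
$\mu=\E[\min\{E_t,\bar B\}]$, and within $2.85$ bits if the receiver observes
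the arrivals. We give a short, self-contained proof of their theorem. A single
code, which needs no side information at the receiver, achieves a gap of $2.25$
bits. A few more lines reduce the gap to $1.74$ bits.

The proof has two steps: 1) we let each code symbol be a geometric progression,
of which the transmitter sends the largest term it can afford, so that the
receiver can decode without tracking the battery; 2) we control the average
logarithm of the battery level by the inequality of arithmetic and geometric
means.
\end{abstract}

%---------------------------%
\section{Introduction}
%---------------------------%

A transmitter that harvests its energy cannot choose its power in advance. What
it may send in a given slot is limited by the charge in its battery. This charge
is random, depends on all earlier transmissions, and is usually hidden from the
receiver. It is therefore remarkable that the capacity of the resulting Gaussian
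channel has a one-line approximation. Shaviv, Nguyen and
\"Ozg\"ur~\cite[Theorem~1]{SNO} showed that, for i.i.d.\ arrivals $E_t$, battery
size $\bar B$ and unit noise variance,
\begin{equation}\label{eq:approx}
C\approx\frac12\log(1+\mu),\qquad \mu\triangleq\E[\min\{E_t,\bar B\}].
\end{equation}
The error is at most $3.85$ bits per channel use, and at most $2.85$ bits when
the receiver also observes the arrivals.

The upper bound in~\eqref{eq:approx} is conservation of energy. The main
obstacle to the lower bound is that the transmitter must adapt its power to the
battery, while the receiver does not know which power was chosen. In~\cite{SNO}
the receiver is in effect told the power sequence, at a cost equal to its
entropy rate. One then needs a power control policy that has both high
throughput and low entropy. Two policies are built for different ranges of
$\mu/\bar B$. One is analyzed with the Lambert function, the other with Wald's
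identities, and both with renewal theory. The two bounds are combined
numerically and converted into rates through $n$-letter capacity formulas.

\subsection{Our Contribution}

We remove this obstacle by a change of code. Each code symbol is a two-sided
geometric progression
\[
\ldots,\ ue^{-4},\ ue^{-2},\ u,\ ue^{2},\ ue^{4},\ \ldots,
\]
and the transmitter sends the term of largest magnitude that fits its current
energy budget. In the language of floating-point numbers, the message chooses
the sign and the mantissa, and the battery chooses the exponent. The receiver
only has to identify the progression. Its decoding rule does not involve the
battery or the arrivals, and the entropy of the power sequence never enters the
analysis.

We are then free to use the simplest budget, a fixed fraction of the battery.
All we need to know about it is the time average of the logarithm of the battery
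level, and this is governed by a linear recursion.

The proof treats all parameter values and all three side information models at
once. It also applies directly to arrival distributions that are not discrete.
Besides the standard converse, it uses only Markov's inequality, the law of large
numbers and the ergodic theorem. No result of~\cite{SNO} is assumed. We bypass
the $n$-letter formulas of that paper, which are of separate interest, and do
not reprove them.

\subsection{Related Work}

Ozel and Ulukus~\cite{OU} found the capacity for an infinite battery. Dong,
Farnia and \"Ozg\"ur~\cite{DFO} obtained~\eqref{eq:approx} for Bernoulli
arrivals and proposed spending a fixed fraction of the stored energy in each
slot. Shaviv and \"Ozg\"ur~\cite{SO} proved that the throughput of this policy
is within $0.72$ bits of $\frac12\log(1+\mu)$ for every i.i.d.\ process, by
showing that Bernoulli arrivals are the worst case. The policy we use is theirs,
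with a slightly different fraction, and our inequality~\eqref{eq:amgm} is a
pathwise form of their worst-case comparison.

The result of~\cite{SO} shortens the proof of~\eqref{eq:approx} when the
receiver observes the arrivals, and lowers the gap in that case to $1.77$
bits~\cite{SNO,ISO}. It does not do so for an uninformed receiver, because the
entropy rate of the fixed fraction policy can be arbitrarily large. For this
reason the later treatment by Inan, Shaviv and \"Ozg\"ur~\cite{ISO} returns to
the policies of~\cite{SNO}. We know of no other proof for the uninformed
receiver.

Letting a code symbol be a coset, and letting the state select its
representative, is a classical instance of Shannon's
strategies~\cite{Shannon58}. It underlies Tomlinson--Harashima
precoding~\cite{Tomlinson,HM} and the lattice strategies of Erez, Shamai and
Zamir~\cite{ESZ}. Tutuncuoglu, Ozel, Yener and Ulukus~\cite{TOYU} applied it to
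pulse timing on the binary energy harvesting channel with a unit battery. Our
code applies it to the logarithm of the amplitude, a step we have not found in
earlier work on this channel. Lemma~\ref{lem:progression}(b) is the usual
dithering lemma~\cite{EZ} in these coordinates. The error analysis is Shannon's
threshold argument~\cite{Shannon57} with a mismatched metric~\cite{KS}. The
converse and the initial charging period are standard, and both appear
in~\cite{SNO}.

\subsection{Organization of the Paper}

The model is set up in Section~\ref{sec:model}, and the encoder and the results
are stated in Section~\ref{sec:results}. Sections~\ref{sec:coding}
and~\ref{sec:battery} analyze the code and the battery, and neither depends on
the other. Section~\ref{sec:bounds} assembles the capacity bounds. The Appendix,
which the main theorem does not need, sharpens the constant.

%---------------------------%
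\section{System Model}
%---------------------------%
\label{sec:model}

We write $X^n=(X_1,\ldots,X_n)$, while $X_t^2$ is the square of $X_t$. The
symbols $\log$ and $\ln$ denote the binary and the natural logarithm, and
$\varphi$ is the standard normal density.

The model is that of~\cite{SNO}. The channel is $Y_t=X_t+N_t$ with i.i.d.\
$\mathcal N(0,1)$ noise. The arrivals $E_t\geq0$ are i.i.d., with an arbitrary
distribution such that $\Pr\{E_t>0\}>0$. The noise, the arrivals and the message
are independent. The battery has size $0<\bar B<\infty$. For every message and
every realization of the arrivals, the inputs must obey
\begin{equation}\label{eq:model}
X_t^2\leq B_t,\qquad B_t=\min\{B_{t-1}-X_{t-1}^2+E_t,\bar B\},
\end{equation}
where $X_0=0$ and $B_0\in[0,\bar B]$ is arbitrary. Put
\[
\xi_t\triangleq\frac{\min\{E_t,\bar B\}}{\bar B}\in[0,1],\qquad
q\triangleq\E[\xi_t]=\frac{\mu}{\bar B}\in(0,1].
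\]
Since $B_{t-1}-X_{t-1}^2\geq0$, the recursion is equivalent to
\begin{equation}\label{eq:recursion}
B_t=\min\{B_{t-1}-X_{t-1}^2+\xi_t\bar B,\ \bar B\}.
\end{equation}

An $(M,n,\varepsilon)$ code conveys a message $W$, uniform on $\{1,\ldots,M\}$,
in $n$ slots with error probability at most $\varepsilon$. The capacity is the
supremum of the rates $R$ such that, for every $\varepsilon>0$ and all large
$n$, there is such a code with $\frac1n\log M\geq R$. There are three versions:
\begin{itemize}
\item $\CTx$: $X_t$ is a function of $(W,E^t)$, and the decoder sees $Y^n$;
\item $\CTxRx$: $X_t$ is a function of $(W,E^t)$, and the decoder sees
$(Y^n,E^n)$;
\item $\Cnc$: $X_t$ is a function of $(W,E^n)$, and the decoder sees
$(Y^n,E^n)$.
\end{itemize}
Side information can be ignored, so
\begin{equation}\label{eq:order}
\CTx\leq\CTxRx\leq\Cnc.
\end{equation}

%---------------------------%
\section{Main Results}
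%---------------------------%
\label{sec:results}

The following theorem contains~\cite[Theorem~1]{SNO}, with $2.25$ in place of
both $3.85$ and $2.85$.

\begin{theorem}\label{thm:main}
Each of the capacities $C\in\{\CTx,\CTxRx,\Cnc\}$, in bits per channel use,
satisfies
\[
\frac12\log(1+\mu)-2.25\leq C\leq\frac12\log(1+\mu).
\]
\end{theorem}

The lower bound comes from one encoder. For $u\neq0$ let
\[
\Lambda(u)\triangleq\{ue^{2k}:k\in\mathbb Z\}.
\]
Fix a fraction $\theta\in(0,1)$ and start from a full battery, $B_1=\bar B$.
Given code symbols $U_1,U_2,\ldots$, the \emph{progression encoder} sends
\begin{equation}\label{eq:encoder}
X_t=\text{the largest in magnitude of }
\{x\in\Lambda(U_t):x^2\leq\theta B_t\}.
\end{equation}
We have $B_{t+1}\geq(1-\theta)B_t$, so the battery is never empty and $X_t$ is
well defined. The encoder is causal and always satisfies~\eqref{eq:model}.

A \emph{random symbol} is $U=Se^{2V}$, where $S$ is uniform on $\{-1,1\}$ and
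$V$ is independent of $S$ and uniform on $[0,1)$. Our first step bounds the rate
of this encoder in terms of the geometric mean of its budgets $\theta B_t$.

\begin{proposition}\label{prop:coding}
Feed the progression encoder with i.i.d.\ random symbols, independent of the
arrivals. Suppose that for some constant $g>0$,
\begin{equation}\label{eq:hypothesis}
\liminf_{n\to\infty}\frac1n\sum_{t=1}^n\ln(\theta B_t)\geq\ln g
\quad\text{a.s.}
\end{equation}
Then, for every initial battery level $B_0$,
\[
\CTx\geq\frac12\log\frac{8g}{\pi e^3}.
\]
\end{proposition}

The second step supplies $g$. It makes no reference to the code.

\begin{proposition}\label{prop:battery}
Let $\theta=1-e^{-q}$ and $B_1=\bar B$. For any inputs satisfying
$X_t^2\leq\theta B_t$ for all $t$, condition~\eqref{eq:hypothesis} holds with
$g=\mu/e$.
\end{proposition}

These propositions are proved in Sections~\ref{sec:coding}
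and~\ref{sec:battery}, and Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:bounds}. Proposition~\ref{prop:battery} charges the transmitter
for its whole budget in every slot. Charging it only for what it spends gives
the following refinement, proved in the Appendix.

\begin{proposition}\label{prop:sharper}
Theorem~\ref{thm:main} remains true with $1.74$ in place of $2.25$.
\end{proposition}

%---------------------------%
\section{Coding with Geometric Progressions: Proof of
Proposition~\ref{prop:coding}}
%---------------------------%
\label{sec:coding}

The receiver measures the fit between a symbol $u$ and an output $y$ by
\[
m(u,y)\triangleq4\sum_{x\in\Lambda(u)}|x|\,\varphi(y-x).
\]
Two facts about a random symbol are needed.

\begin{lemma}\label{lem:progression}
Let $U$ be a random symbol.
\begin{enumerate}
\item[(a)] For every $y\in\mathbb R$, we have $\E[m(U,y)]=1$.
\item[(b)] Fix $a>0$, and let $X$ be the element of $\Lambda(U)\cap[-a,a]$ of
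largest magnitude. Then $\ln(a/|X|)$ is uniform on $[0,2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The intervals $[k,k+1)$ tile the line. Hence, substituting $x=e^{2v}$,
\begin{align*}
\E[m(U,y)]
&=\sum_{s=\pm1}\sum_{k\in\mathbb Z}\int_k^{k+1}
   2e^{2v}\varphi(y-se^{2v})\,dv\\
&=\sum_{s=\pm1}\int_0^\infty\varphi(y-sx)\,dx=1.
\end{align*}
(b) We have $|X|=e^{2(V+k)}$ with $k=\lfloor\frac12\ln a-V\rfloor$. Thus
$\ln(a/|X|)$ is twice the fractional part of $\frac12\ln a-V$, and this
fractional part is uniform on $[0,1)$.
\end{proof}

We measure rates in nats in this section. Let
$R^*=\frac12\ln\frac{8g}{\pi e^3}$, which we may assume positive, and fix
$0<R<\gamma<R^*$. For now let $B_1=\bar B$.

Take $M=\lceil e^{nR}\rceil$, and draw i.i.d.\ random symbols $U_t(w)$ for
$1\leq t\leq n$ and $1\leq w\leq M$. To send $w$, apply~\eqref{eq:encoder} to
$U^n(w)$. The decoder outputs a message with the largest score
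\[
T(w)\triangleq\prod_{t=1}^n m(U_t(w),Y_t).
\]
If $w$ is sent, an error requires that $T(w')\geq e^{n\gamma}$ for some
$w'\neq w$, or that $T(w)<e^{n\gamma}$. We show that both events have vanishing
probability, averaged over the codebook.

\subsection{The Other Messages}

For $w'\neq w$, the codeword $U^n(w')$ is independent of $Y^n$.
Lemma~\ref{lem:progression}(a) therefore gives $\E[T(w')\,|\,Y^n]=1$. By
Markov's inequality and the union bound, the first event has probability at most
\[
(M-1)e^{-n\gamma}\leq e^{-n(\gamma-R)}\to0.
\]

\subsection{The Transmitted Message}

Write $U_t=U_t(w)$, regarded as the start of an infinite i.i.d.\ sequence, and
define
\begin{equation}\label{eq:Z}
Z_t\triangleq\ln\frac{\sqrt{\theta B_t}}{|X_t|}.
\end{equation}
Condition on the whole arrival process and on $U^{t-1}$. This fixes $B_t$ and
$Z^{t-1}$, and leaves the law of $U_t$ unchanged. By
Lemma~\ref{lem:progression}(b), $Z_t$ is then uniform on $[0,2)$. Hence the
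$Z_t$ are i.i.d.\ with mean $1$, and they are independent of the arrivals.

Keeping only the term $x=X_t$ in the sum that defines $m$ gives
$m(U_t,Y_t)\geq4|X_t|\varphi(N_t)$. Consequently,
\[
\frac1n\ln T(w)\geq\ln\frac{4}{\sqrt{2\pi}}
+\frac1n\sum_{t=1}^n\left[\frac{\ln(\theta B_t)}{2}-Z_t-\frac{N_t^2}{2}\right].
\]
By~\eqref{eq:hypothesis} and the strong law of large numbers, the lower limit of
the right side is almost surely at least
\[
\ln\frac{4}{\sqrt{2\pi}}+\frac12\ln g-1-\frac12=R^*>\gamma.
\]
So the second event also has vanishing probability.

It follows that there are deterministic codebooks of rate at least $R$ whose
error probability tends to zero. They satisfy the energy constraint, since every
codebook does.

\subsection{The Initial Battery Level}

For arbitrary $B_0$, precede the code by $\ell$ silent slots. If
$E_1+\cdots+E_\ell\geq\bar B$, the battery is full and we run the code on the
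subsequent arrivals, which are independent of $E^\ell$. Otherwise we remain
silent. The error probability grows by at most
$\Pr\{E_1+\cdots+E_\ell<\bar B\}$, which is arbitrarily small for large $\ell$.
For fixed $\ell$, the loss in rate vanishes as $n\to\infty$. Letting
$R\uparrow R^*$ proves Proposition~\ref{prop:coding}.\hfill\IEEEQED

%---------------------------%
\section{The Battery Level: Proof of Proposition~\ref{prop:battery}}
%---------------------------%
\label{sec:battery}

We use Birkhoff's ergodic theorem in the following
form~\cite[Ch.~7]{Durrett}. If $(\zeta_t)_{t\in\mathbb Z}$ is i.i.d., $f$ is
measurable, and $F_t=f(\zeta_t,\zeta_{t-1},\ldots)$ is integrable, then
$\frac1n\sum_{t=1}^nF_t\to\E[F_1]$ a.s.

Let $r=B_{t-1}-X_{t-1}^2\in(0,\bar B]$. The number $(1-\xi_t)r+\xi_t\bar B$ is
at most each of the two entries of the minimum in~\eqref{eq:recursion}. By the
weighted inequality of arithmetic and geometric means,
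\begin{equation}\label{eq:amgm}
B_t\geq(1-\xi_t)r+\xi_t\bar B\geq r^{1-\xi_t}\bar B^{\xi_t}.
\end{equation}
Put
\[
D_t\triangleq\ln\frac{\bar B}{B_t},\qquad
L_t\triangleq\ln\frac{B_t}{B_t-X_t^2}.
\]
Then $D_1=0$, and for $t\geq2$ inequality~\eqref{eq:amgm} reads
\begin{equation}\label{eq:linear}
D_t\leq(1-\xi_t)(D_{t-1}+L_{t-1}).
\end{equation}

Our choice of $\theta$ gives $L_t\leq-\ln(1-\theta)=q$. Extend $(\xi_t)$ to an
i.i.d.\ sequence indexed by $\mathbb Z$. Iterating~\eqref{eq:linear} and adding
nonnegative terms yields
\[
D_t\leq F_t\triangleq q\sum_{j=0}^\infty\prod_{i=0}^{j}(1-\xi_{t-i}).
\]
By independence, $\E[F_t]=q\sum_{j\geq0}(1-q)^{j+1}=1-q$. Since
$\ln(\theta B_t)=\ln(\theta\bar B)-D_t$, the ergodic theorem shows that, almost
surely,
\begin{equation}\label{eq:average}
\liminf_{n\to\infty}\frac1n\sum_{t=1}^n\ln(\theta B_t)
\geq\ln\big(\theta\bar Be^{q-1}\big).
\end{equation}
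Finally, $\theta\bar Be^{q-1}=(e^q-1)\bar B/e\geq q\bar B/e=\mu/e$.
\hfill\IEEEQED

%---------------------------%
\section{Capacity Bounds: Proof of Theorem~\ref{thm:main}}
%---------------------------%
\label{sec:bounds}

By~\eqref{eq:order}, it is enough to bound $\Cnc$ from above and $\CTx$ from
below.

\subsection{Upper Bound}

Consider an $(M,n,\varepsilon)$ code for the noncausal model.
From~\eqref{eq:recursion} we have $X_{t-1}^2\leq B_{t-1}-B_t+\xi_t\bar B$.
Summing over $2\leq t\leq n$ and adding $X_n^2\leq B_n$ gives
$\sum_{t=1}^n\E[X_t^2]\leq\bar B+n\mu$. Hence
\begin{align*}
(1-\varepsilon)\log M-1
&\overset{\text{(i)}}{\leq}I(W;Y^n|E^n)\\
&\overset{\text{(ii)}}{=}h(Y^n|E^n)-h(N^n)\\
&\overset{\text{(iii)}}{\leq}\sum_{t=1}^n\frac12\log\big(1+\E[X_t^2]\big)\\
&\overset{\text{(iv)}}{\leq}\frac n2\log\Big(1+\mu+\frac{\bar B}{n}\Big).
\end{align*}
Here (i) is Fano's inequality together with the independence of $W$ and $E^n$.
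Step (ii) holds because $X^n$ is a function of $(W,E^n)$. Step (iii) uses
$h(Y^n|E^n)\leq\sum_th(Y_t)$ and the Gaussian bound on differential entropy, and
(iv) is Jensen's inequality. Dividing by $n$, and letting $n\to\infty$ and then
$\varepsilon\to0$, gives $\Cnc\leq\frac12\log(1+\mu)$.

\subsection{Lower Bound}

Propositions~\ref{prop:coding} and~\ref{prop:battery} give
\[
\CTx\geq\frac12\log\frac\mu\kappa,\qquad \kappa=\frac{\pi e^4}{8}<21.5.
\]
We also have $\CTx\geq0$. Since $1+\mu\leq(1+\kappa)\max\{1,\mu/\kappa\}$,
\begin{equation}\label{eq:final}
\CTx\geq\frac12\log(1+\mu)-\frac12\log(1+\kappa).
\end{equation}
As $1+\kappa<22.5<2^{4.5}$, the gap is less than $2.25$.\hfill\IEEEQED

%---------------------------%
\section{Conclusion}
%---------------------------%

We proved the approximation~\eqref{eq:approx} with one code and one recursion.
The loss $\frac12\log\kappa$ splits into three parts. Two are familiar:
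$\frac12\log\frac{\pi e}{2}\approx1.05$ bits for a peak constraint, and
$\frac12\log e\approx0.72$ bits for the fixed fraction policy. The third,
$\log\frac e2\approx0.44$ bits, is the price of a receiver that does not know
the power. It replaces the entropy rate of the policy, however large that may
be.

The best possible gap remains to be determined. It would also be natural to try
progression codes on multiple access channels, where the entropy penalty
in~\cite{ISO} grows with the number of users.

\appendices

%---------------------------%
\section{A Smaller Gap: Proof of Proposition~\ref{prop:sharper}}
%---------------------------%

Take $\theta=4q/(1+4q)$, and feed the progression encoder with i.i.d.\ random
symbols. Inequality~\eqref{eq:linear} holds for any $\theta\in(0,1)$.
By~\eqref{eq:Z} we have $X_t^2=\theta B_te^{-2Z_t}$. Using $\ln x\leq x-1$,
\[
L_t\leq\frac{X_t^2}{B_t-X_t^2}\leq\frac{\theta e^{-2Z_t}}{1-\theta}
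=4qe^{-2Z_t}.
\]
The right side has mean $q(1-e^{-4})\leq q$.

As shown after~\eqref{eq:Z}, the $Z_t$ are i.i.d.\ and independent of the
arrivals. Extend the pairs $(\xi_t,Z_t)$ to an i.i.d.\ sequence indexed by
$\mathbb Z$. Iterating~\eqref{eq:linear} now gives
\[
D_t\leq\sum_{j=0}^\infty4qe^{-2Z_{t-j-1}}\prod_{i=0}^{j}(1-\xi_{t-i}),
\]
and the right side has mean at most $1-q$. The ergodic theorem again
yields~\eqref{eq:average}. Since $q+\frac14\leq e^{q-3/4}$,
\[
\theta\bar Be^{q-1}=\frac{\mu e^{q-1}}{q+\frac14}\geq\mu e^{-1/4}.
\]
Proposition~\ref{prop:coding} thus applies with $g=\mu e^{-1/4}$,
and~\eqref{eq:final} holds with $\kappa=\pi e^{13/4}/8<10.13$. As
$11.13<2^{3.48}$, the gap is less than $1.74$.\hfill\IEEEQED

\end{document}
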